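\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SL}{{\mathcal {SL}}}
\newcommand{\TT}{{\mathcal T}}

\begin{document}

\title[The Toda cocycle]{Toda cocycles, triangular matrices, and Weyl solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I give a short proof of Remling's theorem that the transfer matrices of the Toda flows and of the shift
form one joint cocycle. These matrices are shown to describe how the triangular factors in the
$QR$ factorizations of $e^{\pm p(J)}$ act on the Weyl solutions, so the cocycle identity
follows from the uniqueness of the factorization.
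\end{abstract}
\maketitle

\section{Introduction}
This note gives a new and simpler proof of the cocycle theorem for the Toda hierarchy.
Each Toda flow on Jacobi matrices is accompanied by a $2\times 2$ matrix function, and so is the shift.
Remling \cite[Theorem 2.2]{Rem} showed that all of these fit together into a cocycle for the group
generated by the whole hierarchy and the shift.

The proof in \cite{Rem} starts from several earlier results: the commutativity of the flows, the zero curvature equation, and the
evolution equations for the $m$ functions and the Green function. It diagonalizes the cocycle, establishes a symmetry of the derivatives of the resulting
scalar generators by comparing Laurent series, and integrates twice. Ong and Remling \cite{OngR} supply a detailed
derivation of the zero curvature equation, and they extend the theorem to entire functions by reducing to the polynomial case.

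None of these steps will be needed here. The idea is to establish the cocycle identity first for operators on $\ell^2(\Z)$,
where it comes down to the fact that a diagonal unitary matrix with positive diagonal entries is the identity.
These operators can be made upper or lower triangular, and then they also act on solutions that are square summable at one end only.
Such solutions span a two-dimensional space, and in this way we recover the $2\times 2$ matrices.
The only result about Toda flows that we quote is that they exist, without which the theorem could not be stated.

The ingredients are classical. The solution of the Toda equations by $QR$ factorization is due to Symes \cite{Symes}, and
Deift, Li, and Tomei \cite{DLT} carried it over to operators on Hilbert space. Section 3 is a version of this method, and its differential
equations are the usual ones; see \cite[Section 2.2]{Zhang} for a recent account in finite dimensions.
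It is also standard to let the Lax operator act on solutions, and it is known that the resulting evolution preserves
the Weyl solutions; see \cite[Sections 12.2, 12.4]{Teschl}, \cite[Section 3]{BDLV}, and the appendix of \cite{OngR}.
A different kind of factorization, based on Toeplitz operators and tau functions, is used in \cite{ZKX} to construct the Toda flows,
and in \cite[Section 6]{KKZ} it leads to a transfer matrix cocycle for the KdV hierarchy.
What I have not seen elsewhere is the link between the triangular factors and the Toda cocycle
(Proposition \ref{P4.1}) and the proof of the cocycle identity that it provides.

Section 2 has the definitions and statements. The proofs are in Sections 3 and 4.

\section{Toda flows, cocycles, and triangular matrices}
Let $\mathcal J$ be the set of \textit{Jacobi matrices}
\[
(Ju)_k = a_k u_{k+1} + a_{k-1}u_{k-1} + b_k u_k \qquad (k\in\Z)
\]
with bounded coefficients $a_k>0$, $b_k\in\R$. We do not assume that $\inf a_k>0$.
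Bounded operators $X$ on $\ell^2=\ell^2(\Z)$ are identified with their matrices $X_{jk}=\langle\delta_j,X\delta_k\rangle$.
Band matrices, such as the polynomials in $J$, may be applied to arbitrary sequences.

For $p\in\mathcal P=\R[x]$, let $p(J)_a$ be the matrix with entries $\operatorname{sgn}(k-j)\,p(J)_{jk}$.
For every initial value $J_0=J\in\mathcal J$, the \textit{Lax equation}
\begin{equation}
\label{lax}
\dot J_t = [p(J_t)_a,J_t]
\end{equation}
has a unique solution $J_t\in\mathcal J$, $t\in\R$, that is continuously differentiable in operator norm \cite[Theorem 12.6]{Teschl}.
We put $p\cdot J=J_1$. The shift $(Su)_k=u_{k+1}$ acts by $n\cdot J=S^nJS^{-n}$, and this Jacobi matrix has the coefficients $a_{k+n},b_{k+n}$.
For $g=(p,n)\in\mathcal P\times\Z$, we let $g\cdot J=p\cdot(n\cdot J)$. We abbreviate $(p,0)$ to $p$ and $(0,n)$ to $n$.

Next come the matrices $T(g;J)$, which also depend on a parameter $z\in\C$. A solution of $Ju=zu$ is determined by the vector
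\[
Y(u;J)=\begin{pmatrix} u_1\\ -a_0u_0\end{pmatrix} ,
\]
which can be prescribed arbitrarily. For $n\in\Z$, we let $T(n;J)$ be the usual \textit{transfer matrix}, defined by
\begin{equation}
\label{shift}
T(n;J)Y(u;J)=\begin{pmatrix} u_{n+1}\\ -a_nu_n\end{pmatrix} = Y(S^nu;n\cdot J)
\end{equation}
for all such solutions. It is a product of the matrices
$\left(\begin{smallmatrix} (z-b_k)/a_k & 1/a_k\\ -a_k & 0\end{smallmatrix}\right)$ or of their inverses.

For $p\in\mathcal P$, we let $T(p;J)$ be the value at $t=1$ of the solution of
\begin{equation}
\label{todacc}
\dot T=B(J_t)T,\qquad T(0)=1 ,
\end{equation}
where $J_t$ solves \eqref{lax} and, as in \cite[Section 5]{Rem},
\begin{equation}
\label{defB}
B(J)=\begin{pmatrix} 2(z-b_1)G_1-H_1 & 2G_1\\ -2a_0^2G_0 & -2(z-b_1)G_1+H_1\end{pmatrix} .
\end{equation}
Here $G_k$ and $H_k$ depend linearly on $p$, and for $p(x)=x^d$ they are given by
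\begin{equation}
\label{defGH}
\begin{split}
G_k&=\sum_{j=0}^{d-1}z^{d-1-j}(J^j)_{kk},\\
H_k&=z^d-(J^d)_{kk}+2a_k\sum_{j=1}^{d-1}z^{d-1-j}(J^j)_{k+1,k} .
\end{split}
\end{equation}
Finally, $T(g;J)=T(p;n\cdot J)T(n;J)$ for $g=(p,n)$.

Denote by $\SL$ the group of entire functions with values in $\mathrm{SL}(2,\C)$ that are real on $\R$.
The transfer matrices belong to $\SL$. So does $T(p;J)$, because $B$ has trace zero and is a polynomial in $z$ with real coefficients.
Hence $T(g;J)\in\SL$ for all $g$.

\begin{Theorem}[Remling]
\label{T2.1}
The map $(g,J)\mapsto g\cdot J$ is an action of $\mathcal P\times\Z$ on $\mathcal J$, and $T$ is an $\SL$-cocycle for this action:
\begin{equation}
\label{ccid}
T(g+h;J)=T(g;h\cdot J)\,T(h;J)
\end{equation}
for all $g,h\in\mathcal P\times\Z$ and $J\in\mathcal J$.
\end{Theorem}

We will deduce this from its counterpart on $\ell^2$. Let $\TT_+$ be the set of bounded upper triangular matrices
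($X_{jk}=0$ for $j>k$) with positive diagonal entries, and let $\TT_-=\TT_+^*$ be the corresponding set of lower triangular matrices.
Both sets are closed under products, and $S\TT_{\pm}S^{-1}=\TT_{\pm}$.

\begin{Theorem}
\label{T2.2}
For $g=(p,n)\in\mathcal P\times\Z$ and $J\in\mathcal J$, there is exactly one unitary operator $U=U(g;J)$ such that, for both signs,
\begin{equation}
\label{defR}
R_{\pm}(g;J):=Ue^{\pm p(J)}\in\TT_{\pm}S^n .
\end{equation}
It satisfies $UJU^*=g\cdot J$. Moreover, $(g+h)\cdot J=g\cdot(h\cdot J)$ and
\begin{equation}
\label{ccR}
R_{\pm}(g+h;J)=R_{\pm}(g;h\cdot J)\,R_{\pm}(h;J) .
\end{equation}
\end{Theorem}

For $n=0$, this is the $QR$ factorization $e^{p(J)}=U^*R_+$. One would like to say that $T$ is the matrix of $U$ on the solutions of $Ju=zu$.
However, $U$ is not a band matrix, and solutions can grow arbitrarily fast if $\inf a_k=0$, so it is not clear what $Uu$ should mean.
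This is why we work with $R_{\pm}$.

\section{Proof of Theorem \ref{T2.2}}
\begin{proof}[Proof of Theorem \ref{T2.2}]
We start with existence, for $g=p$. Let $J_t$ solve \eqref{lax} and put $P_t=p(J_t)_a$.
This matrix has a fixed band width, so it is a bounded operator that depends continuously on $t$ in norm, and $P_t^*=-P_t$.
Thus the solution of $\dot U_t=P_tU_t$, $U_0=1$, is unitary. By \eqref{lax}, the derivative of $U_t^*J_tU_t$ is zero, so $U_tJ=J_tU_t$.
It follows that $R_{\pm}(t)=U_te^{\pm tp(J)}$ solves
\begin{equation}
\label{odeR}
\dot R_{\pm}=\bigl(P_t\pm p(J_t)\bigr)R_{\pm},\qquad R_{\pm}(0)=1 .
\end{equation}
Now $P_t+p(J_t)$ is upper triangular and $P_t-p(J_t)$ is lower triangular. Picard iteration shows that
$R_+(t)$ and $R_-(t)$ have the same respective shapes, and then \eqref{odeR} gives their diagonal entries as
$\exp\bigl(\pm\int_0^tp(J_s)_{kk}\,ds\bigr)>0$. So $U(p;J)=U_1$ satisfies \eqref{defR} and conjugates $J$ to $p\cdot J$.

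For general $g=(p,n)$, take $U=U(p;n\cdot J)S^n$. Then $UJU^*=g\cdot J$, and $Ue^{\pm p(J)}=R_{\pm}(p;n\cdot J)S^n\in\TT_{\pm}S^n$.

If $U$ and $V$ are unitary operators that both satisfy \eqref{defR}, then, for both signs,
\[
VU^*=\bigl(Ve^{\pm p(J)}\bigr)\bigl(Ue^{\mp p(J)}\bigr)^*\in\TT_{\pm}S^nS^{-n}\TT_{\pm}\subseteq\TT_{\pm} .
\]
So $VU^*$ is diagonal, with positive diagonal entries, and unitary. Hence $V=U$.

Finally, let $h=(q,m)$ and $V=U(g;h\cdot J)U(h;J)$. We have $U(h;J)e^{\pm p(J)}=e^{\pm p(h\cdot J)}U(h;J)$, and therefore
\[
Ve^{\pm(p+q)(J)}=R_{\pm}(g;h\cdot J)\,R_{\pm}(h;J)\in\TT_{\pm}S^{n+m} .
\]
By uniqueness, $V=U(g+h;J)$. This proves \eqref{ccR}, and it also shows that $(g+h)\cdot J=VJV^*=g\cdot(h\cdot J)$.
\end{proof}

\section{Proof of Theorem \ref{T2.1}}
Let $\ell^2_+$ be the space of sequences that are square summable at $+\infty$, with no condition at $-\infty$.
The bounded matrices $X$ with only finitely many non-zero diagonals below the main one form an algebra, which contains $J$, $S^n$, $p(J)_a$, and $R_+(g;J)$.
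This algebra acts on $\ell^2_+$ by $(Xu)_j=\sum_kX_{jk}u_k$. Indeed, the entries of $Xu$ on any right half line do not change
if we cut off $u$ sufficiently far to the left, and this puts $u$ into $\ell^2$.
The same cutoff shows that $(XX')u=X(X'u)$, and that $R_+(t)u$ can be differentiated entry by entry, with derivative $\dot R_+(t)u$.
With left and right interchanged, all this applies to $R_-$ and the space $\ell^2_-$ of sequences that are square summable at $-\infty$.

Fix $z\in\C$ and one of the two signs. If $f\in\ell^2_{\pm}$ solves $Jf=zf$ and $g=(p,n)$, we define
\[
g*f=e^{\mp p(z)}R_{\pm}(g;J)f\in\ell^2_{\pm} .
\]
Since $R_{\pm}(g;J)J=(g\cdot J)R_{\pm}(g;J)$, this sequence solves $(g\cdot J)u=zu$. We can thus repeat the operation,
with $g\cdot J$ in the role of $J$, and \eqref{ccR} says that
\begin{equation}
\label{star}
(g+h)*f=g*(h*f) .
\end{equation}

\begin{Proposition}
\label{P4.1}
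$Y(g*f;g\cdot J)=T(g;J)\,Y(f;J)$.
\end{Proposition}

Let me first show how this implies the theorem.

\begin{proof}[Proof of Theorem \ref{T2.1}]
We know from Theorem \ref{T2.2} that we have a group action. Let $\operatorname{Im}z>0$. Then there are non-zero solutions
$f_{\pm}\in\ell^2_{\pm}$ of $Jf=zf$, the \textit{Weyl solutions}: restrict $(J-z)^{-1}\delta_0$ to $\pm k\ge0$ and continue it as a solution.
They are linearly independent because $z$ is not an eigenvalue of $J$, so the vectors $Y(f_{\pm};J)$ span $\C^2$.
For $f=f_{\pm}$, Proposition \ref{P4.1} and \eqref{star} give
\begin{align*}
T(g+h;J)Y(f;J)&=Y\bigl(g*(h*f);\,g\cdot(h\cdot J)\bigr)\\
&=T(g;h\cdot J)\,T(h;J)\,Y(f;J) .
\end{align*}
So \eqref{ccid} holds for $\operatorname{Im}z>0$, and then for all $z$ because both sides are entire.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4.1}]
By \eqref{star} and the definition of $T(g;J)$, it suffices to treat $g=n$ and $g=p$. Since $n*f=S^nf$, the first case is \eqref{shift}.

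In the second case, put $u(t)=e^{\mp tp(z)}R_{\pm}(t)f$, with $R_{\pm}(t)$ as in \eqref{odeR}. Then $u(0)=f$, $u(1)=p*f$, and $J_tu=zu$.
Thus $p(J_t)u=p(z)u$, and \eqref{odeR} gives $\dot u=P_tu$, for either sign.
In view of \eqref{todacc}, we only have to check that $Y=Y(u(t);J_t)$ satisfies $\dot Y=B(J_t)Y$.

From now on we drop the index $t$ and write $D_k=p(J)_{kk}$. The matrix $P+p(J)$ is upper triangular, with diagonal entries $D_k$
and entries $2p(J)_{jk}$ above the diagonal. The $(1,0)$ entry of $\dot J=[P+p(J),J]$ and the equation $\dot u=(P+p(J)-p(z))u$ therefore read
\begin{equation}
\label{dots}
\dot a_0=(D_1-D_0)a_0,\qquad \dot u_j=(D_j-p(z))u_j+2\sum_{k>j}p(J)_{jk}u_k .
\end{equation}

Let $K$ be the polynomial $(p(x)-p(z))/(x-z)$, evaluated at $x=J$. This is a band matrix with $K_{jk}=K_{kj}$ and
\begin{equation}
\label{K}
K(J-z)=p(J)-p(z) .
\end{equation}
The definitions \eqref{defGH} say that $G_k=K_{kk}$ and $H_k=p(z)-D_k+2a_kK_{k,k+1}$.
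The $(1,1)$ entry of \eqref{K} is $a_0K_{01}+(b_1-z)K_{11}+a_1K_{12}=D_1-p(z)$, so \eqref{defB} becomes
\[
B=\begin{pmatrix}\beta&2K_{11}\\-2a_0^2K_{00}&-\beta\end{pmatrix},\qquad \beta=p(z)-D_1+2a_0K_{01} .
\]

To evaluate the sums in \eqref{dots}, let $v_k=u_k$ for $k\ge1$ and $v_k=0$ for $k\le0$. In terms of $Y_1=u_1$ and $Y_2=-a_0u_0$, we have
$(J-z)v=a_0Y_1\delta_0+Y_2\delta_1$. So, by \eqref{K}, the sequence $w=(p(J)-p(z))v$ has the entries
\[
w_j=a_0K_{j0}Y_1+K_{j1}Y_2 .
\]
The sum in \eqref{dots} equals $w_0$ when $j=0$, and it equals $w_1-(D_1-p(z))u_1$ when $j=1$. Hence
\begin{align*}
\dot Y_1&=2w_1+(p(z)-D_1)Y_1=\beta Y_1+2K_{11}Y_2 ,\\
\dot Y_2&=-2a_0w_0+(D_1-p(z))Y_2=-2a_0^2K_{00}Y_1-\beta Y_2 ,
\end{align*}
and this is the equation $\dot Y=BY$.
\end{proof}

Some of the facts that entered the original proof now come out as consequences.
That the flows commute is part of Theorem \ref{T2.2}. The zero curvature equation is the derivative at $t=0$ of the identity
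$T(tp;n\cdot J)T(n;J)=T(n;tp\cdot J)T(tp;J)$ with $n=1$. Finally, the $m$ functions are given by $\pm m_{\pm}=Y_1/Y_2$ for $Y=Y(f_{\pm};J)$,
so Proposition \ref{P4.1} shows that $T(g;J)$, acting as a linear fractional transformation, sends $\pm m_{\pm}(J)$ to $\pm m_{\pm}(g\cdot J)$.

\end{document}
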